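\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{{\bf Remark}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Random groups and buildings of large dimension]{Fixed-point property of random groups for buildings of exponentially large dimension}
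\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random group of the graph model defined by an expander with $v$ vertices and girth of order $\log v$. We prove that it has the fixed-point property for the Bruhat--Tits buildings of $\PGL(n+1,K)$, for all nonarchimedean local fields $K$ and all $n\le c\sqrt{v/\log v}$. It also has this property for every $\cat$ space whose Izeki--Nayatani invariant $\delta$ is at most $1-C/\log v$, and for every $\cat$ space whose spaces of directions are covered by $v^c$ balls of a fixed radius less than $\pi/2$. We show that $1-\delta$ is of order exactly $n^{-2}$ for the building of $\PGL(n+1,\Q_r)$, uniformly in $r$.
\end{abstract}

\section*{Introduction}

Gromov's graph model \cite{Gromov} produces a group from a finite graph. The edges are labelled at random by the generators of a free group, and the words read along the cycles are imposed as relations. The graph is taken from a sequence of expanders $G_l=(V_l,E_l)$ whose girth and diameter are of order $l$, so that $|V_l|$ is exponential in $l$. If the expanders are subdivided finely enough, the random group is infinite and hyperbolic. Silberman \cite{Silberman} showed that it has Kazhdan's property (T).

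Izeki, Kondo and Nayatani \cite{IKN} extended this to nonlinear targets. For fixed $\delta_0<1$, they proved that the random group has the fixed-point property for all $\cat$ spaces whose invariant $\delta$ is at most $\delta_0$; that is, every isometric action on such a space fixes a point. They deduced the same for the Euclidean buildings $Y_{n,r}$ of $\PGL(n+1,\Q_r)$, where $r$ is any prime and the dimension $n$ is bounded in advance. Naor and Silberman \cite{NS} proved related theorems for uniformly convex spaces, which cover any given Euclidean building. Further classes were treated by Fujiwara and Toyoda \cite{FT,Toyoda}. All these proofs rest on a Poincar\'e inequality for maps from $G_l$ to the target. Its constant is either fixed or, as in \cite{NS}, allowed to grow slowly with the girth.

In the present paper we allow the complexity of the target to be exponential in $l$. Fix $0<\theta<\pi/2$. We show that there are constants $c,C>0$ such that, with probability tending to one, the random group has the fixed-point property for all of the following spaces at once (Theorems \ref{thm:cat} and \ref{thm:buildings}):
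\begin{enumerate}
\item[(a)] the $\cat$ spaces $Y$ with $\delta(Y)\le 1-C/l$;
\item[(b)] the $\cat$ spaces each of whose spaces of directions is covered by at most $|V_l|^c$ balls of radius $\theta$;
\item[(c)] the Bruhat--Tits buildings of $\PGL(n+1,K)$, where $K$ is any nonarchimedean local field and $n\le c\sqrt{|V_l|/\log|V_l|}$.
\end{enumerate}
For large $l$, the classes (a) and (c) contain the two classes of \cite{IKN}, and our hypotheses on the graphs are the same as there.

For (a) and (b) we use Gromov's criterion on the growth of the $n$-step energy, as in \cite{IKN}. The difference is that we apply it to a random walk whose single step may have length proportional to the girth. On the graph, such a step has exponentially small norm on functions of mean zero, and this compensates for the large covering numbers in (b). Operators of very small norm were used for actions on Banach spaces by de Laat and de la Salle \cite{dLdlS}. Covering conditions were used by Toyoda \cite{Toyoda} to bound $\delta$.

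One might hope to treat buildings of all dimensions by bounding $\delta(Y_{n,r})$ away from one. We prove that this is impossible:
\[
\frac{1}{2(n+1)^2}\le 1-\delta(Y_{n,r})\le\frac{140}{(n+1)^2}
\qquad\text{for all $n$ and $r$.}
\]
This also corrects the dependence on $n$ stated in \cite[Proposition 4.4]{IKN}. Thus (a) reaches only dimensions of order $\sqrt l$, and (c) needs a different argument. We show that a subgroup of index at most two in the random group has no nontrivial projective representation, over any field, in the range of degrees given by (c). The closest earlier result is that of Kozma and Lubotzky \cite{KoL}, who treated representations of fixed degree in the density model. In place of their effective Nullstellensatz, we count zero patterns of polynomials, following R\'onyai, Babai and Ganapathy \cite{RBG} and Nelson \cite{Nelson}.

We have not been able to remove the bound on the dimension in (c). By \cite[Lemma 2.2]{NS}, doing so would imply that all linear representations of the random group have finite image. Hyperbolic groups that are not residually finite have recently been constructed \cite{OpenAI,ST}, also by random methods \cite{LM}. These constructions prescribe special links and do not cover a uniformly random labelling.

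The paper is arranged as follows. Section 1 recalls tangent cones and the invariant $\delta$. Section 2 states Gromov's criterion and estimates the Wang invariant of a finite Markov chain. Section 3 proves the fixed-point theorem for the classes (a) and (b), using a probabilistic estimate that is deferred to the Appendix. Section 4 determines the order of $1-\delta$ for buildings, and Section 5 treats the class (c).

\section{Preliminaries on $\cat$ spaces}

All $\cat$ spaces are assumed to be complete; our general reference is \cite{BH}. For a point $p$ of a $\cat$ space $Y$, let $S_pY$ be the space of directions at $p$. The tangent cone $TC_pY$ is the Euclidean cone over $S_pY$, and we identify $S_pY$ with its set of unit vectors. We write $\langle v,w\rangle=|v||w|\cos\angle_p(v,w)$, so that
\[
d(v,w)^2=|v|^2+|w|^2-2\langle v,w\rangle .
\]
The natural map $\pi_p\colon Y\to TC_pY$ is $1$-Lipschitz and satisfies $|\pi_p(y)|=d(p,y)$.

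Let $V$ be a finite set with a probability measure $\nu$ of full support, and let $\varphi\colon V\to Y$ be a map. The function $y\mapsto\sum_u\nu(u)d(y,\varphi(u))^2$ attains its minimum at a unique point. This point is the {\it barycenter} $\overline\varphi$, and we denote the minimum by $\Var(\varphi)$.

\begin{Lemma}\label{lem:basic}
{\rm (1)} For $\xi\in S_pY$, the function $y\mapsto\langle\xi,\pi_p(y)\rangle$ is $1$-Lipschitz.

{\rm (2)} If $p=\overline\varphi$, then $\sum_u\nu(u)\langle w,\pi_p(\varphi(u))\rangle\le0$ for all $w\in TC_pY$.
\end{Lemma}

\begin{proof}
On $TC_pY$ we have $\langle\xi,v\rangle=\lim_{s\to\infty}(s-d(s\xi,v))$, which gives (1). Let $c$ be a unit speed geodesic leaving $p$ in a direction $\xi$. By the first variation formula \cite[II.3.6]{BH}, the right derivative of $d(c(s),y)^2$ at $s=0$ is $-2\langle\xi,\pi_p(y)\rangle$. The minimizing property of $p$ gives (2) for $w=\xi$. The general case follows by continuity and homogeneity.
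\end{proof}

\begin{Definition}[\cite{IN}]
A {\it realization} of a nonconstant map $\varphi\colon V\to Y$ is a map $\iota$ from $V$ to a Hilbert space such that
\[
\|\iota(u)\|=d(\overline\varphi,\varphi(u)),\qquad
\|\iota(u)-\iota(u')\|\le d(\varphi(u),\varphi(u'))
\]
for all $u,u'\in V$. Set
\[
\delta(\varphi)=1-\sup_\iota\frac{\Var(\iota)}{\Var(\varphi)},\qquad
\delta(Y)=\sup_{(V,\nu,\varphi)}\delta(\varphi).
\]
\end{Definition}

Since $\Var(\iota)=\Var(\varphi)-\|\sum_u\nu(u)\iota(u)\|^2$, this agrees with the definition used in \cite{IKN}. If $p=\overline\varphi$, Lemma \ref{lem:basic} (2) shows that the barycenter of $\pi_p\circ\varphi$ is the cone point. Every realization of $\pi_p\circ\varphi$ is therefore a realization of $\varphi$, and so $\delta(Y)\le\sup_p\delta(TC_pY)$.

\section{The energy of maps and the Wang invariant}

\subsection{Equivariant maps}
Let a group $\Gamma$ act isometrically on a $\cat$ space $Y$. An equivariant map $\Gamma\to Y$ is determined by its value $y$ at the identity. Its energy with respect to a finitely supported probability measure $\eta$ on $\Gamma$ is
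\[
E_\eta(y)=\frac12\sum_{\gamma\in\Gamma}\eta(\gamma)\,d(y,\gamma y)^2 .
\]
We write $\eta^n$ for the $n$th convolution power of $\eta$. The following criterion is due to Gromov \cite{Gromov}; a detailed proof is given in \cite[Theorem 2.9]{IKN}.

\begin{Theorem}\label{thm:gromov}
Suppose that $\eta$ is symmetric and that its support generates $\Gamma$. If there are a positive integer $n$ and a number $\varepsilon>0$ such that
\[
E_{\eta^n}(y)\le(n-\varepsilon)E_\eta(y)\qquad\text{for all }y\in Y,
\]
then $\Gamma$ fixes a point of $Y$.
\end{Theorem}

\subsection{Maps from a finite Markov chain}
Let $Q$ be a Markov kernel on $V$ that is reversible with respect to $\nu$. Define
\[
E_Q(\varphi)=\frac12\sum_{u,u'}\nu(u)Q(u,u')\,d(\varphi(u),\varphi(u'))^2,
\qquad
\lambda_1(Q,Y)=\inf_\varphi\frac{E_Q(\varphi)}{\Var(\varphi)},
\]
where $\varphi$ runs over the nonconstant maps $V\to Y$. The number $\lambda_1(Q,Y)$ is the {\it Wang invariant} \cite{Wang}. For $Y=\R$, or for any Hilbert space, it is the spectral gap of $Q$. Every realization $\iota$ of $\varphi$ satisfies $E_Q(\varphi)\ge E_Q(\iota)\ge\lambda_1(Q,\R)\Var(\iota)$. This gives the inequality of \cite{IN},
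\begin{equation}\label{eq:delta}
\lambda_1(Q,Y)\ge(1-\delta(Y))\,\lambda_1(Q,\R).
\end{equation}

The next estimate can be much better than \eqref{eq:delta} when $Q$ mixes very quickly. Let $\|Q\|_0$ be the norm of $Q$ on the functions of mean zero in $L^2(V,\nu)$.

\begin{Proposition}\label{prop:cover}
Let $0<\theta<\pi/2$, and suppose that each $S_pY$ is covered by at most $N$ closed balls of radius $\theta$. If $\sqrt N\,\|Q\|_0\le\cos\theta$, then
\[
\lambda_1(Q,Y)\ge\frac12\bigl(\cos\theta-\sqrt N\,\|Q\|_0\bigr)^2 .
\]
\end{Proposition}

\begin{proof}
Let $\varphi$ be nonconstant and put $p=\overline\varphi$. Let $\xi_1,\dots,\xi_N$ be the centers of balls covering $S_pY$, and set
\[
t(u)=d(p,\varphi(u)),\qquad g_a(u)=\langle\xi_a,\pi_p(\varphi(u))\rangle .
\]
Norms and inner products below are those of $L^2(V,\nu)$. We have $\|t\|^2=\Var(\varphi)$ and $|g_a|\le t$. By Lemma \ref{lem:basic} (2), the mean $\overline g_a$ of $g_a$ is nonpositive.

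Partition $V$ into sets $V_1,\dots,V_N$ such that $g_a\ge t\cos\theta$ on $V_a$. For $u\in V_a$ and $u'\in V$, Lemma \ref{lem:basic} (1) gives
\[
d(\varphi(u),\varphi(u'))\ge t(u)\cos\theta-g_a(u').
\]
Multiply by $\nu(u)Q(u,u')t(u)$, sum over $u$ and $u'$, and apply the Cauchy--Schwarz inequality to the left-hand side. This yields
\[
\|t\|\sqrt{2E_Q(\varphi)}\ge\|t\|^2\cos\theta-\sum_a(t1_{V_a},Qg_a).
\]
Since $t\ge0$ and $\overline g_a\le0$,
\[
(t1_{V_a},Qg_a)\le(t1_{V_a},Q(g_a-\overline g_a))\le\|Q\|_0\,\|t1_{V_a}\|\,\|t\| .
\]
Finally, $\sum_a\|t1_{V_a}\|\le\sqrt N\,\|t\|$. Hence $\sqrt{2E_Q(\varphi)}\ge(\cos\theta-\sqrt N\|Q\|_0)\|t\|$, as required.
\end{proof}

\section{Fixed-point property of random groups}

\subsection{Preliminaries on graphs}
Let $G=(V,E)$ be a finite connected graph all of whose degrees are at least two. Its {\it cycle rank} is $b(G)=|E|-|V|+1$. The simple random walk $\mu_G$ is reversible with respect to $\nu_G(u)=\deg(u)/2|E|$, and we denote its spectral gap by $\lambda_1(G,\R)$. We shall work with the lazy walk $P_G=(I+\mu_G)/2$. Its spectrum is nonnegative, so
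\begin{equation}\label{eq:lazy}
\lambda_1(P_G,\R)=\tfrac12\lambda_1(G,\R),\qquad
\|P_G^m\|_0\le e^{-m\lambda_1(G,\R)/2}.
\end{equation}

\begin{Definition}
A sequence of finite connected graphs $G_l=(V_l,E_l)$, indexed by an unbounded set of positive integers, is {\it admissible} if there are constants $d_0,A,\mu_0>0$ such that
\begin{enumerate}
\item[(i)] $2\le\deg(u)\le d_0$ for all $u\in V_l$,
\item[(ii)] $\girth(G_l)\ge l$ and $\diam(G_l)\le Al$,
\item[(iii)] $\lambda_1(G_l,\R)\ge\mu_0$.
\end{enumerate}
\end{Definition}

The sequences in \cite[Theorems 3.7 and 4.5, Corollary 3.8]{IKN} are all admissible.

\begin{Lemma}\label{lem:size}
For an admissible sequence there is $c_0>0$ such that, for large $l$,
\[
b(G_l)\ge c_0|V_l|,\qquad c_0l\le\log|V_l|\le l/c_0 .
\]
\end{Lemma}

\begin{proof}
The upper bound follows from $|V_l|\le d_0^{Al+1}$. Let $j=\lceil3/\mu_0\rceil$ and $l\ge2j$, so that $|E_l|\ge2j$. Suppose that $U$ is a set of $j$ consecutive vertices of degree two. Its indicator function has energy at most $1/|E_l|$ with respect to $\mu_{G_l}$, and variance at least $j/(2|E_l|)$. This contradicts (iii).

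Therefore $G_l$ is obtained from a multigraph $G'=(V',E')$ with all degrees at least three by dividing each edge into at most $j$ edges. It follows that
\[
b(G_l)=b(G')\ge|E'|/3\ge|E_l|/(3j)\ge|V_l|/(3j).
\]
Moreover, $G'$ has girth at least $l/j$. A ball of radius $\lfloor l/2j\rfloor-1$ in $G'$ is thus a tree, and it has at least $2^{\lfloor l/2j\rfloor-1}$ vertices.
\end{proof}

\subsection{Graph-model random groups}
Fix $k\ge2$. Let $F_k$ be the free group with symmetric generating set $S=\{s_1^{\pm1},\dots,s_k^{\pm1}\}$, and let $\mu$ be the uniform measure on $S$. A {\it labelling} $\alpha$ assigns an element of $S$ to each directed edge of $G$, with opposite directions receiving inverse elements. We choose $\alpha$ uniformly among the $(2k)^{|E|}$ labellings. A path $\mathbf c$ then has a label $\alpha(\mathbf c)\in F_k$. The group $\Gamma_\alpha$ is the quotient of $F_k$ by the normal closure of the labels of all closed paths.

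Suppose that an admissible sequence has the further property that the number of embedded paths of length less than $l/2$ in $G_l$ is $O(\beta^{l/2})$, with $\beta>1$ sufficiently close to one. By a theorem of Gromov, $\Gamma_\alpha$ is then non-elementary hyperbolic with probability tending to one. Sufficiently fine subdivisions of the Lubotzky--Phillips--Sarnak graphs are examples; see \cite[\S3.2]{IKN} for both facts. Our proofs use only admissibility.

We need two kinds of random path in $G$, both independent of $\alpha$. The path $\mathbf q_m$ is traced by $m$ steps of $P_G$, started from $\nu_G$. The non-backtracking path $\mathbf p_m$ has $m$ edges. Its first directed edge is uniform, and each later edge is chosen uniformly among the continuations that do not reverse the preceding edge. This rule is doubly stochastic, so every edge of $\mathbf p_m$ is uniformly distributed. In particular, both endpoints of $\mathbf p_m$ have law $\nu_G$.

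For fixed $\alpha$, let $\sigma_m^\alpha$ be the law of $\alpha(\mathbf p_m)$, and let $\tau_m^\alpha$ be the law of $\alpha(\mathbf q_m)$. Let $\eta_m$ be the average of $\tau_m^\alpha$ over $\alpha$. Set
\[
M=M(G)=\min\Bigl\{\girth(G)-1,\ \Bigl\lfloor\frac{\log|E|}{8\log(8k)}\Bigr\rfloor\Bigr\}.
\]
The following is a variant of Silberman's concentration estimate \cite{Silberman}, for path lengths up to $M$. It is proved in the Appendix.

\begin{Proposition}\label{prop:prob}
For $1\le m\le M$, the measure $\eta_m$ is a convex combination of $\mu^0,\dots,\mu^m$ with positive coefficients. If $|E|$ exceeds an absolute constant, then with probability at least $1-\exp(-|E|^{1/2})$ we have
\begin{equation}\label{eq:good}
\sigma_m^\alpha\ge\tfrac12\mu^m\quad\text{and}\quad\tau_m^\alpha\le\tfrac32\eta_m
\qquad\text{for all }1\le m\le M .
\end{equation}
\end{Proposition}

\subsection{Fixed-point theorem}

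\begin{Theorem}\label{thm:criterion}
Suppose that $\alpha$ satisfies \eqref{eq:good}. Then $\Gamma_\alpha$ has the fixed-point property for every $\cat$ space $Y$ such that
\[
\lambda_1(P_G^m,Y)\ge\frac{12m}{M}\qquad\text{for some }1\le m\le M .
\]
\end{Theorem}

\begin{proof}
Let $\Gamma_\alpha$ act on $Y$, and regard the action as one of $F_k$. Fix a base vertex of $G$ and a point $y\in Y$. Define $\varphi\colon V\to Y$ by $\varphi(u)=\alpha(\mathbf c_u)y$, where $\mathbf c_u$ is a path from the base vertex to $u$. The choice of $\mathbf c_u$ is immaterial, because labels of closed paths act trivially. For any path $\mathbf c$ from $u$ to $u'$,
\begin{equation}\label{eq:transplant}
d(\varphi(u),\varphi(u'))=d(y,\alpha(\mathbf c)y).
\end{equation}

Let $1\le i\le M$, and let $u,u'$ be the endpoints of $\mathbf p_i$. By \eqref{eq:good}, \eqref{eq:transplant} and the triangle inequality through $\overline\varphi$,
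\begin{equation}\label{eq:upper}
E_{\mu^i}(y)\le2E_{\sigma_i^\alpha}(y)=\mathbb E\,d(\varphi(u),\varphi(u'))^2\le4\Var(\varphi).
\end{equation}
Here we used that $u$ and $u'$ both have law $\nu_G$. Applying \eqref{eq:transplant} to $\mathbf q_m$ instead, we get
\begin{equation}\label{eq:lower}
\frac{12m}{M}\Var(\varphi)\le E_{P_G^m}(\varphi)=E_{\tau_m^\alpha}(y)\le\frac32E_{\eta_m}(y).
\end{equation}

Put $n=\lfloor M/m\rfloor$, so that $n>M/(2m)$. The measure $\eta_m^n$ is a convex combination of the $\mu^i$ with $0\le i\le M$. Hence \eqref{eq:upper} and \eqref{eq:lower} give
\[
E_{\eta_m^n}(y)\le4\Var(\varphi)\le\frac{M}{2m}E_{\eta_m}(y).
\]
This holds for every $y\in Y$. The measure $\eta_m$ is symmetric and its support contains $S$, so Theorem \ref{thm:gromov} applies with $\varepsilon=n-M/(2m)$.
\end{proof}

Together with the two estimates of Section 2, this gives our first main result.

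\begin{Theorem}\label{thm:cat}
Let $\{G_l\}$ be admissible, and let $k\ge2$ and $0<\theta<\pi/2$. There are constants $c,C>0$ such that the following holds for large $l$, with probability at least $1-\exp(-|V_l|^{1/2})$. The group $\Gamma_\alpha$ has the fixed-point property for every $\cat$ space $Y$ that satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $\delta(Y)\le1-C/l$;
\item[(b)] each $S_pY$ is covered by at most $|V_l|^c$ closed balls of radius $\theta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $G=G_l$. By Lemma \ref{lem:size}, $M\ge c_1l$ for some $c_1>0$ and all large $l$. Since $|E_l|\ge|V_l|$, the inequalities \eqref{eq:good} hold with the stated probability. It remains to check the hypothesis of Theorem \ref{thm:criterion}.

In case (a), take $m=1$ and $C=24/(c_1\mu_0)$. By \eqref{eq:delta} and \eqref{eq:lazy},
\[
\lambda_1(P_G,Y)\ge\frac{C\mu_0}{2l}\ge\frac{12}{M}.
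\]

In case (b), take $m=\lfloor M\cos^2\theta/96\rfloor$. For large $l$, this is at least a constant multiple of $\log|V_l|$. By \eqref{eq:lazy} we can choose $c>0$ so that $|V_l|^{c/2}\|P_G^m\|_0\le\frac12\cos\theta$ for large $l$. Proposition \ref{prop:cover} then gives
\[
\lambda_1(P_G^m,Y)\ge\frac{\cos^2\theta}{8}\ge\frac{12m}{M}.\qedhere
\]
\end{proof}

\begin{Remark}
Condition (b) includes spaces that do not satisfy (a). Following Kondo \cite{Kondo}, take a bounded-degree expander with $N$ vertices and girth of order $\log N$, rescale it to have girth $2\pi$, and form the cone over it. This is a $\cat$ space with $1-\delta=O((\log N)^{-2})$, and its spaces of directions are covered by $O(N)$ balls of radius $\theta$. If $N$ is a small power of $|V_l|$, then (b) holds, while $1-\delta=O(l^{-2})$.
\end{Remark}

\section{Distortion and the invariant $\delta$ of buildings}

We use the term Euclidean building in the sense of Kleiner and Leeb \cite{KL}, which includes nondiscrete buildings. Such a building has a finite Weyl group $W$, and each of its spaces of directions is a spherical building modelled on $W$, not necessarily thick. Let $h$ be the largest Coxeter number of an irreducible factor of $W$, and put $h=2$ if $W$ is trivial. For $Y_{n,r}$ we have $h=n+1$. For any simplicial Euclidean building of dimension $n$ we have $h\le\max\{2n,30\}$.

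As in \cite[\S4]{IKN}, we bound $\delta$ by embedding the tangent cones radially into a Hilbert space. We use a different embedding.

\begin{Proposition}\label{prop:deltaupper}
Every Euclidean building $Y$ satisfies
\[
1-\delta(Y)\ge\frac12\sin^2\frac{\pi}{2h}\ge\frac1{2h^2}.
\]
\end{Proposition}

\begin{proof}
Put $\kappa=\sin(\pi/2h)$, and let $T$ be a tangent cone of $Y$. We first construct a map $\Phi$ from $T$ to a Hilbert space such that
\begin{equation}\label{eq:radial}
\|\Phi(x)\|=|x|,\qquad
\frac{\kappa}{\sqrt2}\,d(x,x')\le\|\Phi(x)-\Phi(x')\|\le d(x,x').
\end{equation}
On a Euclidean factor of $T$ we may use the identity. So we assume that $W$ acts on $\R^n$ without nonzero fixed vectors.

The cone over each chamber is identified with
\[
\{x\in\R^n:\langle x,a_i\rangle\ge0\ \text{for}\ i=1,\dots,n\},
\]
where $a_1,\dots,a_n$ are the simple roots, normalized to unit length. The eigenvalues of their Gram matrix lie between $1-\cos(\pi/h)=2\kappa^2$ and $2$; see \cite{Coxeter}. Take a Hilbert space with an orthonormal basis $\{e_\xi\}$ indexed by the vertices $\xi$ of the spherical building. For $x$ in the cone over a chamber, let $\xi_i$ be the vertex of the chamber opposite to the wall $a_i^\perp$, and set
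\[
J(x)=\frac1{\sqrt2}\sum_i\langle x,a_i\rangle e_{\xi_i}.
\]
Only vertices of the smallest face containing $x$ contribute, so $J$ is well defined on $T$. On the cone over each chamber, $J$ is linear and
\begin{equation}\label{eq:chamber}
\kappa|x-x'|\le\|J(x)-J(x')\|\le|x-x'|.
\end{equation}

Thus $B(x)=|x|^2-\|J(x)\|^2$ is, on each such cone, the restriction of a positive semidefinite quadratic form. Define $\Phi(x)=(J(x),\sqrt{B(x)})$. Then $\|\Phi(x)\|=|x|$. The triangle inequality for the seminorm $\sqrt B$ shows that $\Phi$ is $1$-Lipschitz on the cone over each chamber. Every geodesic segment of $T$ splits into finitely many pieces lying in such cones, so $\Phi$ is $1$-Lipschitz on $T$.

Now let $x,x'\in T$ be arbitrary, and choose chambers whose cones contain them. There is a point $z$ in the intersection of these two cones for which $J(z)$ is the coordinatewise minimum of $J(x)$ and $J(x')$. The vectors $J(x)-J(z)$ and $J(x')-J(z)$ have disjoint supports. By \eqref{eq:chamber},
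\[
\kappa\,d(x,x')\le\|J(x)-J(z)\|+\|J(x')-J(z)\|\le\sqrt2\,\|J(x)-J(x')\|.
\]
This completes the proof of \eqref{eq:radial}.

Finally, let $\varphi\colon V\to Y$ be nonconstant. Put $p=\overline\varphi$, $T=TC_pY$ and $\psi=\pi_p\circ\varphi$. Then $\iota=\Phi\circ\psi$ is a realization of $\varphi$, and
\begin{align*}
\Var(\iota)&=\frac12\sum_{u,u'}\nu(u)\nu(u')\|\iota(u)-\iota(u')\|^2\\
&\ge\frac{\kappa^2}{2}\Bigl(\Var(\varphi)-\sum_{u,u'}\nu(u)\nu(u')\langle\psi(u),\psi(u')\rangle\Bigr)
\ge\frac{\kappa^2}{2}\Var(\varphi).
\end{align*}
The last step is Lemma \ref{lem:basic} (2). Since $\kappa\ge1/h$, the proposition follows.
\end{proof}

Theorem \ref{thm:cat} (a) now applies to buildings of every type.

\begin{Corollary}\label{cor:alltypes}
Let $\{G_l\}$ be admissible. There is $c>0$ such that, with probability tending to one, $\Gamma_\alpha$ has the fixed-point property for all Euclidean buildings with $h\le c\sqrt l$.
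\end{Corollary}

We next show that Proposition \ref{prop:deltaupper} has the right order. The spectral estimate in the proof is a standard argument with angles between projections; compare \cite{FNW,DJ}.

\begin{Proposition}\label{prop:deltalower}
For all $n\ge1$ and all primes $r$,
\[
1-\delta(Y_{n,r})\le\frac{12r}{(\sqrt r-1)^2(n+1)(n+2)}\le\frac{140}{(n+1)(n+2)}.
\]
The same bound holds for the tangent cone at a vertex.
\end{Proposition}

\begin{proof}
The tangent cone $T$ at a vertex is the cone over the flag complex of $\F_r^{n+1}$. A small ball around the vertex is convex and isometric to a ball around the cone point. As $\delta(\varphi)$ is invariant under scaling, it suffices to consider $T$.

Let $V$ be the set of complete flags, with the uniform measure. The cone over each chamber is a copy of $\{x\in\R^{n+1}:x_0\ge\dots\ge x_n,\ \sum x_i=0\}$. For $u\in V$, let $\varphi(u)$ be the point
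\[
\Bigl(\frac n2,\ \frac n2-1,\ \dots,\ -\frac n2\Bigr)
\]
of the cone over $u$. The barycenter of $\varphi$ is fixed by $\PGL(n+1,\F_r)$, which preserves no proper nonzero subspace. So the barycenter is the cone point, and
\[
\Var(\varphi)=\frac{n(n+1)(n+2)}{12}.
\]
If two flags differ in exactly one subspace, their images differ, in a common apartment, by the transposition of two neighbouring coordinates. They are therefore at distance $\sqrt2$.

For $1\le i\le n$, let $\Pi_i$ be the orthogonal projection of $L^2(V)$ that averages over the $i$-dimensional member of the flag, keeping the other members fixed. Put $R_i=I-\Pi_i$. If $|i-j|\ge2$, then $R_i$ and $R_j$ commute, so $R_iR_j\ge0$.

To treat $R_i$ and $R_{i+1}$, fix all members of the flag other than those of dimensions $i$ and $i+1$. What remains is the set of flags of a projective plane of order $r$. Its incidence matrix has largest singular value $r+1$, and all its other singular values equal $\sqrt r$. Hence, on the functions of mean zero on this set,
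\[
\|\Pi_i\Pi_{i+1}\|\le\epsilon:=\frac{\sqrt r}{r+1},
\qquad\text{and so}\qquad \Pi_i+\Pi_{i+1}\le1+\epsilon .
\]
It follows that every nonzero eigenvalue of $R_i+R_{i+1}$ is at least $1-\epsilon$. Equivalently,
\[
R_iR_{i+1}+R_{i+1}R_i\ge-\epsilon(R_i+R_{i+1}).
\]
Summing, we find that $R=\sum_iR_i$ satisfies $R^2\ge(1-2\epsilon)R$. The kernel of $R$ consists of the constants, because any two flags are joined by a gallery. Thus, for every map $\iota$ from $V$ to a Hilbert space,
\[
\frac{(\sqrt r-1)^2}{r+1}\Var(\iota)=(1-2\epsilon)\Var(\iota)\le\sum_{i=1}^n(R_i\iota,\iota).
\]

We have $(R_i\iota,\iota)=\frac12\mathbb E\|\iota(u)-\iota(u')\|^2$, where $u$ is uniform and $u'$ is uniform among the $r+1$ flags agreeing with $u$ outside dimension $i$. If $\iota$ is a realization of $\varphi$, this is at most $r/(r+1)$. Therefore $\Var(\iota)\le nr/(\sqrt r-1)^2$, and division by $\Var(\varphi)$ gives the first inequality. For the second, note that $12r/(\sqrt r-1)^2$ decreases with $r$ and is less than $140$ at $r=2$.
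\end{proof}

\begin{Remark}
For even $n$, \cite[Proposition 4.4]{IKN} states that the tangent cones of $Y_{n,r}$ satisfy $\delta\le(n+1)/(n+2)$, with a similar bound for odd $n$. Proposition \ref{prop:deltalower} shows that these bounds fail for large $n$. The fixed-point theorem \cite[Theorem 4.5]{IKN} is unaffected. It needs only a bound less than one that depends on $n$ alone, and Proposition \ref{prop:deltaupper} supplies such a bound.
\end{Remark}

\section{Linear representations and buildings of large dimension}

\subsection{Zero patterns}
Let $f_1,\dots,f_t\in\Z[x_1,\dots,x_q]$. A set $Z\subset\{1,\dots,t\}$ is a {\it zero pattern} if $Z=\{i:f_i(a)=0\}$ for some field $K$ and some $a\in K^q$. The field may depend on $Z$. The following lemma is essentially Nelson's extension \cite{Nelson} of the bound of \cite{RBG} for a single field. We give the proof in the form that we need.

\begin{Lemma}\label{lem:patterns}
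Suppose that each $f_i$ has degree at most $D$, and that the absolute values of its coefficients sum to at most $H$, where $H\ge1$. Then the number of zero patterns is at most
\[
(tD+1)^q\bigl(2+t\log_2(2H)\bigr).
\]
\end{Lemma}

\begin{proof}
For each zero pattern $Z$, choose a point $a_Z$ that realizes it, and put $f_Z=\prod_{i\notin Z}f_i$. Then $f_{Z'}(a_Z)\ne0$ if and only if $Z\subset Z'$.

We claim that distinct sets of zero patterns give distinct sums of the $f_Z$. Otherwise $\sum_Z\epsilon_Zf_Z=0$ with coefficients $\epsilon_Z\in\{0,1,-1\}$, not all zero. Choose $Z$ maximal under inclusion subject to $\epsilon_Z\ne0$. Evaluation at $a_Z$ gives $\pm f_Z(a_Z)=0$, a contradiction.

Let $z\le2^t$ be the number of zero patterns. Each of the $2^z$ sums has degree at most $tD$ and integer coefficients of absolute value at most $zH^t\le(2H)^t$. There are at most $(tD+1)^q$ monomials of degree at most $tD$. Hence $2^z\le\bigl(4(2H)^t\bigr)^{(tD+1)^q}$.
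\end{proof}

\subsection{Projective representations}
Let $\Gamma_\alpha^+$ be the image in $\Gamma_\alpha$ of the subgroup of words of even length. It has index two if $G$ is bipartite, and it equals $\Gamma_\alpha$ otherwise.

\begin{Theorem}\label{thm:linear}
Let $G=(V,E)$ be a finite connected graph with all degrees at least two, and put $b=b(G)$. Let $n$ be a positive integer with
\[
96k^3n^2\log|E|\le b .
\]
Then, with probability at least $1-e^{-b/4k}$, every homomorphism $\Gamma_\alpha^+\to\PGL(n',K)$ is trivial, for every $n'\le n$ and every field $K$.
\end{Theorem}

\begin{proof}
If $G$ is bipartite, let $F^+\subset F_k$ be the subgroup of words of even length, and let $\Sigma$ be the set of the $4k^2$ words of length two. Otherwise let $F^+=F_k$ and $\Sigma=S$. In both cases $\Sigma$ generates $F^+$, and $F^+$ is the preimage of $\Gamma_\alpha^+$.

Choose a rooted spanning tree of $G$, and condition on the labels of its edges. Let $g_u$ be the label of the path in the tree from the root to $u$. Orient each of the $b$ remaining edges. In the bipartite case, orient it so that it starts at even distance from the root. For such an edge $e=(u,u')$ and for $s\in S$, set
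\[
w_{e,s}=g_u\,s\,g_{u'}^{-1}.
\]
Both $g_u$ and $w_{e,s}$ belong to $F^+$, and $w_{e,s}$ is a product of at most $2|V|$ elements of $\Sigma$. The word $w_{e,\alpha(e)}$ is trivial in $\Gamma_\alpha$.

Call a homomorphism $\rho\colon F^+\to\PGL(n',K)$ {\it active} if $\rho(s{s'}^{-1})\ne1$ for some $s,s'\in S$. The elements $s{s'}^{-1}$ generate the words of even length. So every nontrivial homomorphism defined on $\Gamma_\alpha^+$ lifts to an active one. For an active $\rho$, put
\[
A_e(\rho)=\{s\in S:\rho(w_{e,s})=1\}.
\]
Since $w_{e,s}w_{e,s'}^{-1}=g_u(s{s'}^{-1})g_u^{-1}$, each $A_e(\rho)$ is a proper subset of $S$.

Let $\mathcal A$ be the set of all families $(A_e(\rho))_e$, where $\rho$ is active, $n'\le n$, and $K$ is arbitrary. This set depends only on the labels of the tree. If the conclusion of the theorem fails, there is a family $(A_e)_e\in\mathcal A$ with $\alpha(e)\in A_e$ for every $e$. The $b$ labels $\alpha(e)$ are independent and uniform. The conditional probability of failure is therefore at most
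\begin{equation}\label{eq:union}
|\mathcal A|\Bigl(1-\frac1{2k}\Bigr)^b\le|\mathcal A|\,e^{-b/2k}.
\end{equation}

It remains to bound $|\mathcal A|$. Fix $n'$, and attach to each element of $\Sigma$ an $n'\times n'$ matrix of indeterminates. This uses at most $q=4k^2n^2$ variables. A homomorphism $\rho$ gives values to these variables, once we choose a matrix representing the image of each element of $\Sigma$. We have $\rho(w_{e,s})=1$ exactly when the corresponding product of matrices is scalar. This means that its off-diagonal entries vanish, and so do the differences between its first diagonal entry and the other diagonal entries.

Thus $(A_e(\rho))_e$ is determined by a zero pattern of a fixed list of integer polynomials. In the notation of Lemma \ref{lem:patterns}, this list has
\[
t\le2kbn^2,\qquad D=2|V|,\qquad H=2n^{2|V|}.
\]
Each of $2k$, $b$, $n^2$ and $|V|$ is at most $|E|$. Hence $t\le|E|^3$, $tD+1\le|E|^5$ and $\log_2(2H)\le|E|^2$. Applying the lemma and summing over $n'\le n$, we obtain
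\[
|\mathcal A|\le|E|^{5q+7}\le|E|^{6q}=\exp(24k^2n^2\log|E|)\le e^{b/4k}.
\]
With \eqref{eq:union}, this proves the theorem.
\end{proof}

\begin{Remark}
The same count strengthens the theorem of \cite{KoL} in the density model. There the relators are about $(2k-1)^{dl}$ independent random reduced words of length $l$, where $d>0$ is the density. It is shown in \cite[\S3]{KoL} that a fixed homomorphism of $F_k$ whose image has more than two elements kills such a word with probability at most $(2k-2)/(2k-1)$. By Lemma \ref{lem:patterns}, the kernels of all homomorphisms $F_k\to\PGL(n,K)$, over all fields, cut out at most $\exp(O_k(n^2(l+\log n)))$ sets of words of length $l$. Fix $d'<d$. A union bound shows that, with probability tending to one, every projective representation of degree at most $(2k-1)^{d'l/2}$, over any field, has image of order at most two.
\end{Remark}

\subsection{Fixed-point theorem for buildings}
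Let $K$ be a nonarchimedean local field, and let $Y_{n,K}$ be the Bruhat--Tits building of $\PGL(n+1,K)$. Thus $Y_{n,r}=Y_{n,\Q_r}$. We recall two standard facts.

First, suppose that $n\ge2$. An isometry of $Y_{n,K}$ is determined by the automorphism it induces on the building at infinity, which is the flag complex of $K^{n+1}$. By the fundamental theorem of projective geometry (see \cite{Tits}), there is therefore an exact sequence
\begin{equation}\label{eq:isom}
1\longrightarrow\PGL(n+1,K)\longrightarrow\mathrm{Isom}(Y_{n,K})\longrightarrow\Aut(K)\times\Z/2\Z .
\end{equation}

Second, $\Aut(K)$ is residually solvable. For $K=\Q_r$ it is trivial. In general, automorphisms of $K$ preserve the valuation ring $\mathcal O$ and its maximal ideal $\mathfrak m$, so $\Aut(K)$ embeds in $\prod_{j\ge2}\Aut(\mathcal O/\mathfrak m^j)$. In the $j$th factor, the automorphisms acting trivially on $\mathcal O/\mathfrak m$ and $\mathfrak m/\mathfrak m^2$ act trivially on every $\mathfrak m^i/\mathfrak m^{i+1}$ with $i<j$. They form a nilpotent normal subgroup with metabelian quotient.

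We can now prove our second main result.

\begin{Theorem}\label{thm:buildings}
Let $\{G_l\}$ be admissible and let $k\ge2$. There is $c>0$ such that, with probability tending to one, $\Gamma_\alpha$ has the fixed-point property for $Y_{n,K}$, for all nonarchimedean local fields $K$ and all
\[
1\le n\le c\sqrt{\frac{|V_l|}{\log|V_l|}}.
\]
Moreover, for $n\ge2$ in this range, every homomorphism $\Gamma_\alpha\to\mathrm{Isom}(Y_{n,K})$ has image of order at most two.
\end{Theorem}

\begin{proof}
The case $n=1$ is contained in Corollary \ref{cor:alltypes}. By Lemma \ref{lem:size}, $b(G_l)\ge c_0|V_l|$, and we also have $|E_l|\le d_0|V_l|$. So, if $c$ is small enough, Theorem \ref{thm:linear} applies for large $l$ to all degrees up to $c\sqrt{|V_l|/\log|V_l|}+1$. Assume that its conclusion holds.

The group $\Gamma_\alpha^+$ is then perfect. Indeed, it is finitely generated, so otherwise it would map onto a cyclic group of prime order, and such a group embeds in $\PGL(2,\C)$.

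Let $\Gamma_\alpha$ act on $Y_{n,K}$ with $n\ge2$. A perfect group has trivial image in the residually solvable group $\Aut(K)\times\Z/2\Z$. By \eqref{eq:isom}, $\Gamma_\alpha^+$ acts through $\PGL(n+1,K)$, and hence it acts trivially. The image of $\Gamma_\alpha$ therefore has order at most two, and it fixes the barycenter of any orbit.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:prob}. Let $1\le m\le M$.

A non-backtracking path of length $i<\girth(G)$ has distinct edges, so its label under a random $\alpha$ has law $\mu^i$. In particular, the average of $\sigma_m^\alpha$ over $\alpha$ is $\mu^m$. Erasing the backtracks from $\mathbf q_m$ does not change its label in $F_k$. If $p_m(i)$ denotes the probability that the resulting path has length $i$, then
\[
\eta_m=\sum_{i=0}^mp_m(i)\,\mu^i .
\]
At each step, the lazy walk rests with probability $1/2$. It moves without backtracking with probability at least $1/4$, since all degrees are at least two. Considering $i$ such moves followed by $m-i$ rests, we get $p_m(i)\ge4^{-m}$ for $0\le i\le m$. This proves the first assertion. It also shows that every nonzero value of $\mu^m$ or $\eta_m$ is at least
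\[
(8k)^{-M}\ge|E|^{-1/8}.
\]

Fix $\gamma\in F_k$, and let $X(\alpha)$ be either $\sigma_m^\alpha(\gamma)$ or $\tau_m^\alpha(\gamma)$. If $\mathbb EX=0$, then $X$ vanishes identically and there is nothing to prove. Otherwise $\mathbb EX\ge|E|^{-1/8}$.

Each step of $\mathbf p_m$ or $\mathbf q_m$ crosses a given edge with probability at most $1/|E|$. Changing the label of one edge therefore changes $X$ by at most $M/|E|$. We apply the bounded differences inequality \cite{McDiarmid}. It states that a function $X$ of independent variables, which changes by at most $c_i$ when the $i$th variable is changed, satisfies
\[
\mathbb P(|X-\mathbb EX|\ge s)\le2\exp\Bigl(-2s^2\Big/\sum_ic_i^2\Bigr).
\]
In our case this gives
\[
\mathbb P\bigl(|X-\mathbb EX|\ge\tfrac12\mathbb EX\bigr)\le2\exp\Bigl(-\frac{|E|^{3/4}}{2M^2}\Bigr).
\]

Only elements $\gamma$ of length at most $M$ can occur. There are at most $2(2k)^M\le2|E|^{1/8}$ of them, and $M\le\log|E|$. Hence \eqref{eq:good} fails with probability at most
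\[
8|E|^{1/8}\log|E|\cdot\exp\Bigl(-\frac{|E|^{3/4}}{2(\log|E|)^2}\Bigr).
\]
This is less than $\exp(-|E|^{1/2})$ once $|E|$ exceeds an absolute constant. \qed

\end{document}
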